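# Uniform stability of the unified gas-kinetic scheme: a proof for linear transport and a counterexample for gas dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether the unified gas-kinetic scheme (UGKS) is stable uniformly in the Knudsen number $\varepsilon$. For linear transport in the diffusive scaling, in any dimension, an energy equivalent to the squared $L^2$ norm decreases under a time-step condition $\tau\le C(\varepsilon h+\sigma h^2)$. This answers a question of Mieussens, and the condition is sharp up to the constant. The result covers the first-order scheme with discontinuous cross sections. For slowly varying cross sections, it also covers the second-order scheme with any limiter that scales the central slope. With unlimited slopes, we deduce an $O(\varepsilon h+h^2)$ error bound for smooth solutions of the purely scattering problem. For gas dynamics the answer is negative. Uniform flows with Mach number in $(1,1.05]$ are unstable once the time step exceeds a fixed multiple of the collision time, however small the Courant number.

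## 1. Introduction

Kinetic equations describe rarefied gases, thermal radiation, and neutron populations. The mean free path in such problems is often far below any affordable mesh size. One therefore wants asymptotic-preserving schemes [8], which stay consistent and stable when the collision scales are not resolved.

The UGKS of Xu and Huang [18] is a widely used method of this kind. Its finite volume flux comes from the integral solution of the kinetic equation, so transport and collisions interact at each face. It needs neither a staggered mesh nor a splitting of the unknown. Mieussens [13] adapted it to linear transport, and Sun, Jiang, and Xu [15] to thermal radiation; see [6] for a recent survey.

Consistency of the UGKS is well studied. Its diffusion limit was derived in [13, 3], and modified equations for it and a related scheme were examined in [10, 5]. These arguments presuppose uniform stability. Mieussens [13, Section 3.4] asked for stability uniformly in the Knudsen number and in the scattering and absorption cross sections, and left the corresponding Courant–Friedrichs–Lewy (CFL) condition open. For schemes based on a micro-macro decomposition, such conditions were proved by Liu and Mieussens [11] and extended in [7, 14].

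Torrilhon and Xu [17] analyzed the underlying gas-kinetic flux for scalar advection-diffusion. The closest work to ours, and the only stability theorem for the UGKS known to us, is due to Chen and Xu [2]. They treat a first-order scheme for a one-dimensional linear model with one conserved quantity, constant coefficients, and a specially weighted interface state. They describe it as a first step toward gas dynamics. Their flux has no slope terms, and these are the terms that produce the diffusion limit.

The difficulty is that the equilibrium part of the flux is not upwinded, and the Courant number is unbounded in the diffusive regime. We let the collision step pay for the resulting growth through the Jensen gap of the velocity average. Splitting an explicit step into a Jensen gap, a flux term, and a squared flux term is a technique used by Sun [16] for discontinuous Galerkin methods, where the average is taken over a cell. Energies whose nonequilibrium weight depends on the time step appear in [14]. For $L^2$ estimates of limited schemes without collisions, see [9, 4].

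We prove three results:

- uniform $L^2$ stability of the first- and second-order UGKS for multidimensional linear transport, under a CFL condition of optimal form;
- an error estimate for the second-order scheme that is uniform in $\varepsilon$;
- failure of uniform stability, and of the discrete H-theorem, for the nonlinear Bhatnagar–Gross–Krook (BGK) equation of a monatomic gas.

Section 2 defines the scheme and states the stability theorem, which is proved in Section 3. Section 4 gives the error estimate, with the truncation analysis in Appendix A. Section 5 treats gas dynamics, and Section 6 concludes.

## 2. UGKS formulation and uniform stability

### 2.1. The linear transport model

On the torus $\mathbb T^d$, consider
$$
\partial_tf+\frac1\varepsilon v\cdot\nabla f=\frac{\sigma_s}{\varepsilon^2}(\rho-f)-\sigma_af,\qquad \rho:=\langle f\rangle,\quad g:=f-\rho. \tag{2.1}
$$
The bracket is the average over $v$ with respect to a probability measure on the closed unit ball of $\mathbb R^d$. The cross sections $\sigma_s(x)$ and $\sigma_a(x)$ are nonnegative, and $\sigma:=\sigma_s+\varepsilon^2\sigma_a$ is positive.

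### 2.2. Mesh, differences, and norms

We use a uniform Cartesian mesh of width $h$ and a time step $\tau$. Sums $\sum_i$ over cells and $\sum_e$ over faces include the factor $h^d$, and $\|f\|^2:=\sum_i\langle f_i^2\rangle$. The undivided forward and backward differences in direction $k$ are $D_k^\pm$, and $D_k^0:=(D_k^++D_k^-)/2$.

On a face $e$, the letter $k$ denotes the normal direction and $\varsigma:=\operatorname{sgn}v_k$. If $e$ separates cell $i$ from the next cell $i'$ in that direction, set
$$
[u]:=u_{i'}-u_i,\qquad \bar u:=\tfrac12(u_i+u_{i'}),\qquad u^{\rm up}:=\bar u-\tfrac\varsigma2[u].
$$
For a face function $\Phi$, let $\operatorname{div}\Phi$ be the sum over all directions of its undivided differences across a cell.

### 2.3. The UGKS

Values of $\sigma_s$ and $\sigma_a$ are given on cells and faces. At each such location, define
$$
\lambda:=\frac{\tau}{\varepsilon h},\qquad \nu:=\lambda v,\qquad w:=\frac{\tau\sigma}{\varepsilon^2},\qquad \varpi:=\frac{\sigma_s}{\sigma},
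$$
$$
a:=\int_0^1e^{-wt}\,dt,\qquad b:=w\int_0^1t(1-t)e^{-wt}\,dt,\qquad c:=\int_0^1te^{-wt}\,dt.
$$
Integration by parts gives
$$
a=b+2c,\qquad b+c=\frac{1-a}{w}. \tag{2.2}
$$

Given $f=f^n$, the slope in each cell is a scaled central difference:
$$
s:=\theta D^0f,\qquad y:=\nu\cdot s,\qquad 0\le\theta=\theta_i^n(v)\le1. \tag{2.3}
$$
The measurable factor $\theta$ may depend on the solution in any way. The choice $\theta=0$ gives the first-order scheme, and $\theta=1$ gives the unlimited second-order scheme. The form (2.3) includes the minmod, van Leer, and monotonized central limiters for $d=1$, and the Barth–Jespersen limiter [1] for every $d$.

The interface values and the slope of the equilibrium are
$$
\hat f:=f^{\rm up}+\tfrac\varsigma2s_k^{\rm up},\qquad \hat\rho:=\langle\hat f\rangle,\qquad \tilde s_k:=2\varsigma(\hat\rho-\rho^{\rm up}),\qquad \tilde s_l:=\overline{D_l^0\rho}\quad(l\ne k).
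$$
Averaging the integral solution over the time step yields the scaled flux
$$
\Phi:=\nu_k\Big(a\hat f-c\,y^{\rm up}+\varpi\big((1-a)\hat\rho-b\,\nu\cdot\tilde s\big)\Big). \tag{2.4}
$$
Collisions inside the cells are treated by the backward Euler method:
$$
f^*:=f-\operatorname{div}\Phi,\qquad \rho^{n+1}=\frac{\langle f^*\rangle}{1+\tau\sigma_a},\qquad g^{n+1}=\frac{f^*-\langle f^*\rangle}{1+w}. \tag{2.5}
$$
For $d=1$ and $\theta=0$, this is the scheme of [13, Section 2] with zero source. The coefficients there are $A=a/\varepsilon$, $C=\varpi(1-a)/\varepsilon$, and $D=-\varpi b\tau/\varepsilon^2$.

### 2.4. Assumptions

**Assumption 2.1 (Velocities).** The velocity measure is invariant under each reflection $v_k\mapsto-v_k$, and $\langle|v_k|^{-1/2}\rangle\le\Lambda<\infty$ for all $k$.

This holds for the uniform measures on $[-1,1]$ and on spheres, and for symmetric positive quadratures with no node on a coordinate plane. Jensen's inequality gives $m_k:=\langle v_k^2\rangle\ge\Lambda^{-4}$.

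**Assumption 2.2 (Cross sections).** There is $\Gamma\ge1$ such that $\Gamma^{-1}\sigma_{s,i}\le\sigma_{s,e}\le\Gamma\sigma_{s,i}$ whenever $e$ is a face of cell $i$, and likewise for $\sigma_a$.

Only neighboring values are compared, so $\sigma$ may jump and may vary by many orders of magnitude over the domain. Let $\sigma_{\min}$ be its smallest value on cells and faces. Let $\delta$ be the maximum of $|\sigma_e-\sigma_i|/\sigma_i$ over all cells $i$ and their faces $e$.

### 2.5. Main theorem: uniform energy inequality

For $\kappa\in(0,1)$, introduce the weights
$$
\zeta:=\frac1{1+\kappa w},\qquad \alpha:=a\zeta,\qquad \gamma:=\alpha w(2+w),\qquad \chi:=\min\{\tau\sigma_a,1\},
$$
and the quadratic forms
$$
E(f):=\sum_i\big((1+\chi)\rho^2+\alpha(1+w)^2\langle g^2\rangle\big),\qquad \mathcal J(f):=\sum_i\big(\chi\rho^2+\gamma\langle g^2\rangle\big).
$$
Since $1\le a(1+w)\le2$, we have
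$$
\|f\|^2\le E(f)\le\frac2\kappa\|f\|^2,\qquad 0\le\mathcal J(f)\le E(f). \tag{2.6}
$$

**Theorem 2.3 (Uniform stability).** *Under Assumptions 2.1 and 2.2, there is $\kappa\in(0,1)$, depending only on $d$, $\Lambda$, and $\Gamma$, with the following property. Suppose that*
$$
\tau\le\kappa^2\big(\varepsilon h+\sigma_{\min}h^2\big), \tag{2.7}
$$
*and that either*

*(a) $\theta\equiv0$, or*

*(b) $\theta$ is arbitrary in $[0,1]$ and $\delta\le\kappa\min\{1,\lambda\}$.*

*Then, for every $\varepsilon>0$ and $n\ge0$,*
$$
E(f^{n+1})+\tfrac12\mathcal J(f^n)\le E(f^n),\qquad\text{and hence}\qquad \|f^n\|^2\le\frac2\kappa\|f^0\|^2. \tag{2.8}
$$

*Remark 2.4 (Condition (b)).* For constant cross sections, $\delta=0$. If $\log\sigma$ is Lipschitz and equality holds in (2.7), then $\lambda\ge\kappa^2$ and $\delta=O(h)$. Thus (b) holds on all sufficiently fine meshes.

*Remark 2.5 (Sharpness).* Take $\sigma_a=0$, constant $\sigma_s$, and $f_i^0=(-1)^{i_1}$. Then
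$$
\rho^1=\big(1-2a\lambda\langle|v_1|\rangle-4b\lambda^2m_1\big)\rho^0.
$$
A uniform bound $\|f^1\|\le C\|f^0\|$ therefore forces $\lambda\le C'$ when $w\le1$, and $\lambda^2\le C'w$ when $w\ge1$. In both cases $\tau\le C'(\varepsilon h+\sigma h^2)$.

## 3. Proof of the energy inequality

We fix one step and write $f=f^n$. Constants in $\lesssim$, $\asymp$, and $O(\cdot)$ depend on $d$, $\Lambda$, and $\Gamma$, but not on $\kappa$. For a function of $v$, the notation $\varphi=O(B)$ means $\langle\varphi^2\rangle^{1/2}\lesssim B$.

### 3.1. The three-term energy decomposition

By (2.5) and $1+\chi\le(1+\tau\sigma_a)^2$,
$$
E(f^{n+1})\le\sum_i\big(\alpha\langle (f^*)^2\rangle+(1-\alpha)\langle f^*\rangle^2\big).
$$
Set $p:=\rho+\alpha g$. Expanding the squares and summing by parts gives
$$
E(f^{n+1})-E(f)\le-\underbrace{\mathcal J(f)}_{\rm I}+\underbrace{2\sum_e\langle\Phi[p]\rangle}_{\rm II}+\underbrace{\sum_i\Big(\alpha\langle(\operatorname{div}\Phi)^2\rangle+(1-\alpha)\langle\operatorname{div}\Phi\rangle^2\Big)}_{\rm III}. \tag{3.1}
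$$
Apart from absorption, Term I is a weighted sum of the Jensen gaps $\langle f^2\rangle-\langle f\rangle^2$.

To expand the flux, put
$$
\ell_k:=\tfrac12(D_k^+-D_k^-)f,\qquad r_k:=(1-\theta)D_k^0f,
$$
$$
z:=[f]-s_k^{\rm up}=\varsigma\ell_k^{\rm up}+r_k^{\rm up},\qquad q:=\langle\varsigma z\rangle.
$$
Then $\hat f=\bar f-\varsigma z/2$, $\hat\rho=\bar\rho-q/2$, and $\tilde s_k=[\rho]-\varsigma q$. Consequently,
$$
\Phi=\nu_k(\bar\rho+a\bar g)-\frac a2|\nu_k|z-c\,\nu_ky^{\rm up}-\Psi, \tag{3.2}
$$
where
$$
\Psi:=\nu_k\Big((1-a)\big((1-\varpi)\bar\rho+\tfrac12\varpi q\big)+\varpi b\,\nu\cdot\tilde s\Big),\qquad \langle\Psi\rangle=\varpi b\lambda^2m_k[\rho]. \tag{3.3}
$$
The last identity follows from the reflection symmetries.

### 3.2. Term I and the available dissipation

Besides $\mathcal J=\mathcal J(f)$, two nonnegative quantities will appear with a favorable sign:
$$
\mathcal K:=\sum_eb\lambda^2m_k[\rho]^2,\qquad \mathcal V:=\sum_i\sum_ka\big\langle|\nu_k|(\ell_k^2+r_kD_k^0f)\big\rangle.
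$$
They measure physical diffusion and numerical viscosity. Note that $r_kD_k^0f\ge r_k^2$.

Set $\mathcal D:=\mathcal J+\mathcal K+\mathcal V$. We call a quantity *negligible* if it is $O(\kappa^{1/8}\mathcal D)$. The symbols $\simeq$ and $\lessapprox$ denote equality and inequality up to negligible terms.

Two more weights are needed:
$$
\omega:=\frac w{1+w},\qquad \beta:=(1-w)_+\,\alpha.
$$
Two locations are *near* if their centers are within $3h$ in the maximum norm.

**Lemma 3.1 (Bounds for the weights).** *We have*
$$
b\asymp\omega a,\qquad c\lesssim a^2,\qquad \kappa w\zeta\le\omega\le w\zeta\asymp\gamma,\qquad (1-\varpi)\omega\le\chi,
$$
$$
1-a\le1-\alpha\lesssim\omega,\qquad |1-2c|\lesssim\omega,\qquad 0\le\alpha-\beta\lesssim\alpha\omega,\qquad |2c-\beta|\lesssim\omega a^2.
$$
*At near locations, each of $w,a,\omega,\zeta,\chi,1-\varpi$ takes comparable values, and each of $a,\alpha,\beta$ varies by $O(\delta\omega a)$. Under (2.7),*
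$$
a\lambda\le\sqrt a\,\lambda\lesssim\kappa,\qquad \zeta\lambda\lesssim\sqrt\kappa,\qquad\text{and}\qquad\lambda\le2\kappa\ \text{ unless }\beta\equiv0. \tag{3.4}
$$

*Proof.* As $w\to0$, both $a$ and $2c$ equal $1+O(w)$, and $b\sim w/6$. As $w\to\infty$, we have $a\sim b\sim w^{-1}$ and $c\sim w^{-2}$. These facts and $(1-\varpi)w=\tau\sigma_a$ give the first two lines.

Comparability follows from Assumption 2.2. Since $a'=-c$ and $w|\zeta'|\le\omega$, the derivatives of $a,\alpha,\beta$ with respect to $\log w$ are $O(\omega a)$. This bounds their variation.

Finally, (2.7) implies $\lambda^2\le\kappa^2(\lambda+w)$ at every location, so $\lambda^2\le2\kappa^2(1+w)$. Together with $\zeta^2\le\zeta\le(\kappa(1+w))^{-1}$, this proves (3.4). ∎

At each location, let $R,G,X,Z,Q$ be the respective maxima, over near locations and all $k$, of
$$
|\rho|,\qquad \langle g^2\rangle^{1/2},\qquad \langle(D_k^+f)^2\rangle^{1/2},\qquad \big\langle|\nu_k|(\ell_k^2+r_kD_k^0f)\big\rangle^{1/2},\qquad |q|.
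$$
Define
$$
U^2:=\chi R^2+\gamma G^2+\lambda^2\omega aX^2+aZ^2+\lambda^{3/2}\omega^{1/2}aQ^2,
$$
$$
H:=(1-\varpi)\lambda R+\lambda G+a\lambda^2X+\sqrt\lambda\,Z+\lambda Q.
$$

**Lemma 3.2 (The dissipation controls the local perturbations).** *The sum of $U^2$ over cells and faces is $O(\mathcal D)$. Moreover,*
$$
\sqrt\omega\,G\lesssim U,\qquad \sqrt{\alpha\omega}\,\lambda X\le U,\qquad \sqrt{\alpha\omega}\,H\lesssim\kappa^{1/8}U. \tag{3.5}
$$

*Proof.* The terms of $U^2$ containing $R$, $G$, and $Z$ sum to $O(\mathcal J+\mathcal V)$. For the term containing $X$, write $D_k^+f=D_k^+\rho+D_k^+g$ and use $\omega a\asymp b$ and $\lambda^2\omega a\lesssim\gamma$. For the last term, Hölder's inequality gives
$$
q^2\le\langle|v_k|^{-1/2}\rangle\,\langle|v_k|z^2\rangle^{1/2}\langle z^2\rangle^{1/2}\lesssim\lambda^{-1/2}ZX.
$$
Hence $\lambda^{3/2}\omega^{1/2}aq^2\lesssim aZ^2+\lambda^2\omega aX^2$.

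The first two bounds in (3.5) are immediate. After multiplication by $\sqrt{\alpha\omega}$, the five terms of $H$ are at most $CU$ times
$$
\sqrt a\,\lambda,\qquad \sqrt a\,\lambda,\qquad a\lambda,\qquad (\zeta\lambda)^{1/2},\qquad (\zeta\lambda)^{1/4},
$$
respectively. Now apply (3.4). ∎

Thus a sum is negligible whenever its summand is $O(\kappa^{1/8}U^2)$. In particular, (3.5) shows that
$$
\sum_e\langle\Xi\,[\alpha g]\rangle\simeq0\qquad\text{for every face function }\Xi=O(\omega H). \tag{3.6}
$$

### 3.3. Term II: the flux contribution

**Lemma 3.3 (Central, upwind, and equilibrium fluxes).** *In both cases (a) and (b),*
$$
{\rm II}\simeq-2\mathcal K-\sum_ea\langle|\nu_k|z[f]\rangle-2\sum_ec\,\langle\nu_ky^{\rm up}[p]\rangle.
$$

*Proof.* We treat the first, second, and fourth terms of (3.2).

*Central part.* Using $\langle\nu_k\rangle=0$ and summation by parts, its contribution is
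$$
2\sum_e[\rho]\big\langle\nu_k(a\bar g-\overline{\alpha g})\big\rangle+\sum_ea\big\langle\nu_k\big([\alpha g^2]+[\alpha]g_ig_{i'}\big)\big\rangle. \tag{3.7}
$$
In the second sum, move the difference in $[\alpha g^2]$ onto $a$. The summand is then $O(\lambda\omega aG^2)=O(a\lambda U^2)$, which is negligible.

For the first sum, note that $|a_e-\alpha_i|\lesssim\delta\omega a+\kappa w\zeta a$ for both cells adjacent to $e$. In case (b) this is $O(\kappa w\zeta a)$. Since $wa\lesssim\omega$, the summand is bounded by a multiple of
$$
\kappa\,\lambda X\,w\zeta a\,G\lesssim\kappa\big(\lambda\sqrt{\omega a}\,X\big)\big(\sqrt\gamma\,G\big)\le\kappa U^2.
$$
In case (a), we have $|a_e-\alpha_i|\lesssim\omega a$, and $[\rho]=z-[g]$ for every $v$. The summand is then bounded by a multiple of
$$
\omega a(\sqrt\lambda\,Z+\lambda G)G\lesssim(\sqrt{a\lambda}+a\lambda)U^2.
$$
So (3.7) is negligible in either case.

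*Upwind part.* We have $[p]=[f]+O(\omega G)$. Replacing $[p]$ by $[f]$ changes the summand by $O(a\sqrt\lambda\,Z\,\omega G)=O(\sqrt{a\lambda}\,U^2)$.

*Equilibrium part.* Since $\tilde s=O(X)$, formula (3.3) gives $\Psi=O(\omega H)$. By (3.6),
$$
-2\sum_e\langle\Psi[p]\rangle\simeq-2\sum_e\varpi b\lambda^2m_k[\rho]^2\simeq-2\mathcal K.
$$
The last step uses $(1-\varpi)b\lambda^2[\rho]^2\lesssim a\lambda^2\chi R^2$. ∎

**Lemma 3.4 (Slope flux).** *In case (b),*
$$
2\sum_ec\,\langle\nu_ky^{\rm up}[p]\rangle\simeq\sum_e\langle\beta^{\rm up}\nu_ky^{\rm up}[f]\rangle+\sum_e(2c-\bar\beta)\lambda^2m_k[\rho]^2.
$$

*Proof.* Split $2c=\beta^{\rm up}+(2c-\beta^{\rm up})$. Where $\beta^{\rm up}\neq0$, we have $a\asymp1$ and $\lambda\le2\kappa$. In the first part, replacing $[p]$ by $[f]$ therefore costs $O(\lambda^2X\omega G)=O(\kappa U^2)$.

In the second part, $2c-\beta^{\rm up}=O(\omega a^2)$ by Lemma 3.1. By (3.6), we may replace $[p]$ by $[\rho]$. Next,
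$$
y^{\rm up}=\nu_k[\rho]+\sum_{l\ne k}\nu_l(D_l^0\rho)^{\rm up}+O(\lambda G+\sqrt\lambda\,Z).
$$
The remainder contributes at most a multiple of
$$
\omega a^2\lambda X(\lambda G+\sqrt\lambda\,Z)\lesssim(a\lambda+\sqrt{a\lambda})U^2.
$$
The tangential terms vanish by reflection in $v_l$. The normal term gives the stated sum, because $\langle\beta^{\rm up}\nu_k^2\rangle=\bar\beta\lambda^2m_k$. ∎

### 3.4. Term III: the squared flux sum

The collisionless flux and its divergence are
$$
\Phi^0:=\nu_k\big(\bar f-\tfrac12\varsigma z-\tfrac12y^{\rm up}\big),\qquad W:=\operatorname{div}\Phi^0.
$$

**Lemma 3.5 (Squared flux sum).** *In both cases,*
$$
{\rm III}\simeq\sum_i\beta\langle W^2\rangle+\sum_i(\alpha-\beta)\big\langle(\nu\cdot D^0\rho)^2\big\rangle. \tag{3.8}
$$

*Proof.* By (3.2) and (3.3), $\langle\Phi\rangle=O(a\lambda G+a\sqrt\lambda\,Z+a\lambda^2X)$. Hence
$$
(1-\alpha)\langle\operatorname{div}\Phi\rangle^2\lesssim(a^2\lambda^2+a\lambda+a\lambda^2)U^2,
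$$
which is negligible.

Formula (3.2) also gives $\operatorname{div}\Phi=\nu\cdot D^0\rho+O(H)$. On the faces of a cell with $\beta\ne0$, we have $a\asymp1$ and
$$
\Phi-\Phi^0=-(1-a)\nu_k\big(\bar g-\tfrac12\varsigma z\big)+\big(\tfrac12-c\big)\nu_ky^{\rm up}-\Psi=O(\omega H).
$$
Write $\alpha=\beta+(\alpha-\beta)$. Replace $\operatorname{div}\Phi$ by $W$ in the first part and by $\nu\cdot D^0\rho$ in the second. Each replacement changes the summand by $O(\alpha\omega H(\lambda X+H))$, which is negligible by (3.5). ∎

### 3.5. Dissipation of the collisionless part

**Lemma 3.6 (Weighted free-transport estimate).** *In case (b), for sufficiently small $\kappa$,*
$$
\mathcal F:=-\sum_ea\langle|\nu_k|z[f]\rangle-\sum_e\langle\beta^{\rm up}\nu_ky^{\rm up}[f]\rangle+\sum_i\beta\langle W^2\rangle\lessapprox-\tfrac12\mathcal V.
$$

*Proof.* By reflecting the mesh, it suffices to treat velocities with all $\nu_k>0$. We omit the velocity average and label each face by its upwind cell. Then
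$$
z_k=\ell_k+r_k,\qquad [f]=D_k^+f=D_k^0f+\ell_k=s_k+z_k.
$$

*Step 1: the first sum.* We have
$$
z_kD_k^+f=\ell_k^2+\ell_kr_k+r_kD_k^0f+\tfrac14D_k^-\big((D_k^+f)^2\big).
$$
After summation by parts, the last term contributes $O(\delta\omega a\lambda X^2)$, which is $O(\kappa U^2)$ because $\delta\le\kappa\lambda$. In the other terms, replacing the face value of $a$ by its cell value costs $O(\delta aZ^2)$. Thus
$$
-\sum_ea\,\nu_kz[f]\simeq-\sum_i\sum_ka\,\nu_k(\ell_k^2+\ell_kr_k+r_kD_k^0f). \tag{3.9}
$$

*Step 2: the sums containing $\beta$.* These vanish unless $\lambda\le2\kappa$. Write
$$
W=y+Y,\qquad Y:=\nu\cdot r-\frac12\sum_k\nu_kD_k^-(z_k+y).
$$
The two sums together equal $\sum_i\beta B$, where
$$
B:=W^2-y(y+\nu\cdot z)=Y^2+y\,\nu\cdot r-y\,\nu\cdot\ell-\sum_k\nu_k\,yD_k^-(z_k+y). \tag{3.10}
$$
Shifting $\beta$ by one cell in a term of size $\lambda^2X^2$ costs $O(\delta\omega a\lambda^2X^2)=O(\kappa U^2)$. We may therefore sum such terms by parts as if $\beta$ were constant.

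The second term of (3.10) is negligible, since
$$
0\le y\,\nu\cdot r=\theta(1-\theta)(\nu\cdot D^0f)^2\lesssim\lambda\sum_k\nu_kr_kD_k^0f.
$$
For the third, write $y=\nu\cdot D^0f-\nu\cdot r$. The product $(\nu\cdot r)(\nu\cdot\ell)$ contributes $O(\beta\lambda Z^2)$. Also, by antisymmetry of $D_l^0$,
$$
2\sum_i\beta\nu_k\nu_l(D_l^0f)\ell_k\simeq-\sum_i\beta\nu_k\nu_l\big(D_l^0D_k^+f\big)D_k^+f\simeq0.
$$
For the last term of (3.10), summation by parts gives
$$
-\sum_i\beta\nu_k\,yD_k^-(z_k+y)\simeq\sum_i\beta\nu_k\Big(z_kD_k^+y-\tfrac12(D_k^+y)^2\Big).
$$
Finally, Cauchy–Schwarz yields $\sum_i\beta Y^2\lessapprox C\kappa\sum_i\sum_k\beta\nu_k(D_k^+y)^2$. Completing the square and using $\beta\le a$, we obtain
$$
\sum_i\beta B\lessapprox\sum_i\sum_k\beta\nu_k\Big(z_kD_k^+y-\big(\tfrac12-C\kappa\big)(D_k^+y)^2\Big)\lessapprox\frac12\sum_i\sum_ka\,\nu_kz_k^2. \tag{3.11}
$$

*Step 3: combination.* Add (3.9) and (3.11). Since $r_k^2\le r_kD_k^0f$,
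$$
-(\ell_k^2+\ell_kr_k+r_kD_k^0f)+\tfrac12(\ell_k+r_k)^2\le-\tfrac12(\ell_k^2+r_kD_k^0f).
$$
This proves the lemma. ∎

### 3.6. Completion of the energy estimate

*Proof of Theorem 2.3.* In case (a), $y=0$, $z=[f]$, and $r=D^0f$. Hence $W=O(\sqrt\lambda\,Z)$ and $\nu\cdot D^0\rho=O(H)$, so (3.8) is negligible. Moreover, $\mathcal V=\sum_e\bar a\langle|\nu_k|[f]^2\rangle$. Lemma 3.3 gives
$$
{\rm II}+{\rm III}\lessapprox-2\mathcal K-c_0\mathcal V,
$$
where $c_0>0$ depends only on $\Gamma$.

In case (b), the inequality $(D_k^0\rho)^2\le\frac12(D_k^+\rho)^2+\frac12(D_k^-\rho)^2$ implies
$$
\sum_i(\alpha-\beta)\big\langle(\nu\cdot D^0\rho)^2\big\rangle\le\sum_e(\bar\alpha-\bar\beta)\lambda^2m_k[\rho]^2.
$$
Lemmas 3.3–3.5 now yield
$$
{\rm II}+{\rm III}\lessapprox\mathcal F-2\mathcal K+\sum_e(\bar\alpha-2c)\lambda^2m_k[\rho]^2.
$$
The identity $a=b+2c$ gives $\bar\alpha-2c\le\bar a-2c=b+O(\delta\omega a)$. So the last sum uses up only half of $2\mathcal K$. By Lemma 3.6,
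$$
{\rm II}+{\rm III}\lessapprox-\mathcal K-\tfrac12\mathcal V.
$$

In both cases, (3.1) becomes
$$
E(f^{n+1})-E(f)\le-\mathcal J-\mathcal K-\min\{c_0,\tfrac12\}\mathcal V+C\kappa^{1/8}(\mathcal J+\mathcal K+\mathcal V).
$$
For small $\kappa$, the right side is at most $-\mathcal J/2$. The norm bound follows from (2.6). ∎

## 4. Uniform convergence

The Jensen gap left over in (2.8) absorbs the stiff part of the truncation error. In this section $\theta\equiv1$, $\sigma_a=0$, and $0<\varepsilon\le1$. The cross section $\sigma$ is a fixed smooth positive function, evaluated at cell and face centers.

Let $f$ solve (2.1) on $[0,T]$, let $F^n$ be its cell averages at time $n\tau$, and set
$$
\mathcal N:=\max_{0\le j\le2}\ \sup_{0\le t\le T}\|\partial_t^jf(t)\|_{C^4(\mathbb T^d;L_v^2)}.
$$
A bound on $\mathcal N$ independent of $\varepsilon$ is the usual way to exclude initial layers; compare [11].

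**Theorem 4.1 (Uniform error estimate).** *Under the hypotheses of Theorem 2.3(b), the numerical solution with $f^0=F^0$ satisfies*
$$
\max_{n\tau\le T}\|f^n-F^n\|\le C\mathcal N\eta,\qquad \eta:=\tau+h^2+\frac{h^3}{\sqrt\tau},
$$
*where $C$ is independent of $\varepsilon$, $h$, and $\tau$. If equality holds in (2.7), the error is at most $C\mathcal N(\varepsilon h+h^2)$.*

Define the residual
$$
\mathcal R^n:=F^{n+1}+w\big(F^{n+1}-\langle F^{n+1}\rangle\big)-F^n+\operatorname{div}\Phi(F^n).
$$
The next lemma is proved in Appendix A.

**Lemma 4.2 (Truncation error).** *We have $\|\mathcal R^n\|\le C\mathcal N\tau\eta/\varepsilon$ and $\|\langle\mathcal R^n\rangle\|\le C\mathcal N\tau\eta$.*

*Proof of Theorem 4.1.* By linearity, take $\mathcal N=1$. Let $\mathcal S$ denote one step of the scheme and put $\mathsf e^n:=F^n-f^n$. Then
$$
\mathsf e^{n+1}=\mathcal S\mathsf e^n+\langle\mathcal R^n\rangle+\frac{\mathcal R^n-\langle\mathcal R^n\rangle}{1+w}.
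$$
Convexity of $E$ gives
$$
E(\mathsf e^{n+1})\le E(\mathcal S\mathsf e^n)+2\sum_i\langle\mathcal R^n\rangle\langle\mathsf e^{n+1}\rangle+2\sum_i\alpha(1+w)\big\langle\mathcal R^n(\mathsf e^{n+1}-\langle\mathsf e^{n+1}\rangle)\big\rangle.
$$
Since $\alpha^2(1+w)^2/\gamma\le2/w$, Young's inequality and Lemma 4.2 bound the last term by
$$
\tfrac12\mathcal J(\mathsf e^{n+1})+C\frac{\varepsilon^2}{\tau}\|\mathcal R^n\|^2\le\tfrac12\mathcal J(\mathsf e^{n+1})+C\tau\eta^2.
$$
Set $L^n:=E(\mathsf e^n)-\frac12\mathcal J(\mathsf e^n)$, so that $L^n\ge\frac12\|\mathsf e^n\|^2$ by (2.6). Theorem 2.3 yields
$$
L^{n+1}\le L^n+C\tau\eta\big(\eta+\|\mathsf e^{n+1}\|\big),\qquad L^0=0.
$$
Summing in $n$ shows that $M:=\max_n\|\mathsf e^n\|$ satisfies $M^2\le CT\eta(\eta+M)$. Hence $M\le C\eta$. ∎

## 5. Failure of uniform stability for gas dynamics

In (3.3), the term containing $q$ has zero velocity average, because an isotropic equilibrium carries no flux. A Maxwellian does carry flux. We show that the corresponding term is antidissipative just above the speed of sound.

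### 5.1. The UGKS for the BGK equation

Consider planar flow of a monatomic gas with collision time $\varepsilon$:
$$
\partial_tf+v_1\partial_xf=\frac{M[f]-f}{\varepsilon},\qquad x\in\mathbb T.
$$
The velocities form a symmetric cubic grid in $\Delta v\,(\mathbb Z+\frac12)^3$, whose largest component is $L$. As in [12], $M[f]$ is the exponential of a linear combination of $1,v,|v|^2$ with the same discrete mass, momentum, and energy as $f$. Let
$$
M_0(v):=(2\pi)^{-3/2}\exp\big(-\tfrac12((v_1-u)^2+v_2^2+v_3^2)\big),\qquad \mathrm{Ma}:=u/\sqrt{5/3}.
$$
On a sufficiently large grid, the inverse function theorem shows that $M[\cdot]$ is smooth near $M_0$, and $M[M_0]=M_0$.

In this section $\lambda:=\tau/h$, $\nu:=\lambda v_1$, and $w:=\tau/\varepsilon$. Define $a,b,c,y$, and $\hat f$ as in Section 2.3, and let $\hat P$ be the derivative of $M[\cdot]$ at $\hat f$. The equilibrium slope is
$$
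\tilde s:=2\hat P(\hat f-f_i)\ \text{ for }v_1>0,\qquad \tilde s:=2\hat P(f_{i+1}-\hat f)\ \text{ for }v_1<0.
$$
The scheme of [18] also includes the time derivative of the equilibrium. With the discrete Maxwellians above, it reads
$$
\Phi=\nu\Big(a\hat f-c\,y^{\rm up}+(1-a)M[\hat f]-b\,\nu\tilde s-\big(\tfrac12-b-c\big)\hat P(\nu\tilde s)\Big), \tag{5.1}
$$
$$
f^{n+1}=f^n-\operatorname{div}\Phi+\vartheta w\big(M[f^{n+1}]-f^{n+1}\big)+(1-\vartheta)w\big(M[f^n]-f^n\big). \tag{5.2}
$$
Here $\vartheta=1/2$ is the trapezoidal rule of [18], and we also allow $\vartheta=1$. The update is explicit because $M[f^{n+1}]=M[f^n-\operatorname{div}\Phi]$. We assume an even number of cells.

### 5.2. Instability of slightly supersonic flow

**Theorem 5.1 (Instability).** *Let $1<\mathrm{Ma}\le1.05$. For every velocity grid with $\Delta v$ sufficiently small and $L$ sufficiently large, there is $w_0$ such that the following holds for every limiter (2.3), whenever*
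$$
0<\lambda\le1/L\qquad\text{and}\qquad\tau\ge w_0\varepsilon.
$$
*There are $C,r_0>0$ and $\varrho\in(0,1)$, depending on $\lambda$ and $w$ but not otherwise on $h$, such that for each $n$ some positive solution of (5.1)–(5.2) satisfies*
$$
\max|f^0-M_0|\le C\varrho^n,\qquad \max|f^n-M_0|\ge r_0. \tag{5.3}
$$
*For large $n$, the total entropy $\sum_i\sum_vf\log f$ of this solution increases at some step.*

At fixed $\lambda$ and $w$, a perturbation as small as any given power of $h$ can thus reach a fixed size in time $O(h|\log h|)$.

For the proof, write perturbations as $M_0\varphi$ and use the inner product with weight $M_0$. Let $P$ be the orthogonal projection onto the span of $1,v,|v|^2$. On its five-dimensional range, define
$$
A:=Pv_1P,\qquad S:=P\varsigma P,\qquad N:=P|v_1|P.
$$

**Lemma 5.2 (A sign mismatch).** *For continuous velocities and $1<\mathrm{Ma}\le1.05$, we have $\det A>0$ and $\det S<0$.*

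*Proof.* Put $\xi:=v_1-u$ and use the orthonormal basis
$$
1,\qquad \xi,\qquad (\xi^2+v_2^2+v_3^2-3)/\sqrt6,\qquad v_2,\qquad v_3.
$$
The eigenvalues of $A$ are $u,u,u$, and $u\pm\sqrt{5/3}$. All are positive.

Let $\phi:=\sqrt{2/\pi}\,e^{-u^2/2}$ and $x:=e^{u^2/2}\int_0^ue^{-\xi^2/2}d\xi$. The Gaussian mean of $\varsigma$ is $\phi x$. For the Hermite polynomials with $j\ge1$, the mean of $\varsigma\,\mathrm{He}_j(\xi)$ is $\phi\,\mathrm{He}_{j-1}(-u)$. It follows that
$$
\frac S\phi=\begin{pmatrix}x&1&-u/\sqrt6\\ 1&x-u&(u^2+1)/\sqrt6\\ -u/\sqrt6&(u^2+1)/\sqrt6&x-u(u^2+1)/6\end{pmatrix}\oplus\begin{pmatrix}x&0\\0&x\end{pmatrix}.
$$
Six times the determinant of the first block is
$$
6x^3-u(u^2+7)x^2-(2u^2+7)x-u. \tag{5.4}
$$
Set $t:=u^2\in[5/3,1.85]$. Then $x=u\mu$, where $\mu=\sum_{j\ge0}t^j/(2j+1)!!$. Bounding the tail by a geometric series gives
$$
1\le\mu\le1+0.617+0.229+0.061+0.013+0.003<1.93.
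$$
Expression (5.4) equals $u\mu\big(t\mu(6\mu-t-7)-(2t+7)\big)-u$. It is negative, because
$$
t\mu(6\mu-t-7)\le1.93\,t(4.58-t)<9.8<2t+7.
$$
This proves the lemma. ∎

*Proof of Theorem 5.1.* States of period two in $i$ form an invariant set. On this set $D^0f=0$, so $y=0$ for every limiter. Near $M_0$, the scheme therefore restricts to a smooth finite-dimensional map. It depends on $h,\tau,\varepsilon$ only through $\lambda$ and $w$, and it fixes $M_0$.

Linearize in the direction $(-1)^iM_0\varphi$. On the right face of an even cell, the relative perturbations of $\hat f$, $M[\hat f]$, and $\tilde s$ are
$$
\varsigma\varphi,\qquad P\varsigma\varphi,\qquad -2\mathcal B\varphi,\qquad\text{where }\mathcal B:=P-\varsigma P\varsigma.
$$
The relative perturbation of $\operatorname{div}\Phi$ in that cell is $2\lambda\mathcal T\varphi$, with
$$
\mathcal T:=v_1\big(a\varsigma+(1-a)P\varsigma+2b\lambda v_1\mathcal B+(1-2b-2c)\lambda Pv_1\mathcal B\big).
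$$
Put $P^\perp:=\mathrm{Id}-P$. By (5.2), the amplification matrix $\mathcal G$ of this mode satisfies
$$
(\mathrm{Id}+\vartheta wP^\perp)(\mathrm{Id}-\mathcal G)=wP^\perp+2\lambda\mathcal T. \tag{5.5}
$$
On a fixed velocity grid and for large $w$, the $P^\perp$ block of the right side has positive determinant. Since $a,b,c=O(1/w)$, its Schur complement is
$$
2\lambda\Big(A\big(S+\lambda(A-NS)\big)+O(1/w)\Big), \tag{5.6}
$$
uniformly for $0<\lambda\le1/L$.

As $\Delta v\to0$ and $L\to\infty$, the discrete matrices $A,S,N$ converge to the continuous ones, and $\lambda\le1/L\to0$. By Lemma 5.2, on every sufficiently fine and wide grid,
$$
\det\big(A(S+\lambda(A-NS))\big)<0\qquad\text{for all }\lambda\in[0,1/L].
$$
Fix such a grid. By compactness in $\lambda$, there is $w_0$ such that (5.6) has negative determinant for $w\ge w_0$. Then (5.5) gives $\det(\mathrm{Id}-\mathcal G)<0$, so $\mathcal G$ has a real eigenvalue greater than one.

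The unstable manifold theorem provides a positive state different from $M_0$, with a backward orbit that converges geometrically to $M_0$. Starting $n$ steps back along this orbit proves (5.3).

By conservation, the whole orbit has the same total mass, momentum, and energy as $M_0$. Among such states, $M_0$ is the unique minimizer of $\sum_i\sum_vf\log f$. As $n\to\infty$, the entropy of $f^0$ tends to this minimum, while the entropy of $f^n$ is fixed and strictly larger. ∎

*Remark 5.3 (Artificial collision times).* Some implementations add a fixed multiple of $\tau$ to the collision time. This keeps $w$ bounded, and Theorem 5.1 does not apply if the bound is below $w_0$.

## 6. Conclusions

Uniform stability of the UGKS depends on the kinetic model. For linear transport, an energy equivalent to the squared $L^2$ norm decreases under a CFL condition that interpolates between those of free transport and diffusion. The same inequality gives an error estimate uniform in the Knudsen number. For a monatomic gas just above the speed of sound, stability requires $\tau<w_0\varepsilon$, which is the kind of restriction the scheme was designed to avoid.

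The analysis is for periodic problems, and the constant $\kappa$ has not been optimized. It does not cover second-order slopes across jumps of the cross section, or error estimates with an active limiter.

## Appendix A. Proof of the truncation estimate

*Proof of Lemma 4.2.* Take $\mathcal N=1$. Regard each face quantity as a function of the face center $x$, by translating the mesh. In this appendix, $O(\cdot)$ is a bound in $C^1(\mathbb T^d;L^2_v)$, and constants may depend on $\sigma$. Differentiation in $x$ preserves the size bounds on $a,1-a,b,c$. Since $\lambda h=\tau/\varepsilon$, a flux of size $O(\lambda B)$ has divergence bounded by $C\tau B/\varepsilon$. We use
$$
\omega\varepsilon^2\lesssim\tau,\qquad \omega\varepsilon h\lesssim\tau+h^2,\qquad a\lesssim\frac\varepsilon{\sqrt\tau},\qquad (b+c)\frac\tau\varepsilon=(1-a)\frac\varepsilon\sigma. \tag{A.1}
$$

*Step 1: the exact solution.* Equation (2.1) gives $g/\varepsilon=-\sigma^{-1}(v\cdot\nabla f+\varepsilon\partial_tf)$. Hence $g/\varepsilon$ is bounded in $C^3$, and $\partial_tg=O(\varepsilon)$. Substituting $f=\rho+g$ yields
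$$
g=\varepsilon g_1+\varepsilon^2g_2,\qquad g_1:=-\frac{v\cdot\nabla\rho}\sigma,\qquad g_2:=-\frac{v\cdot\nabla(g/\varepsilon)+\partial_tf}\sigma,
$$
with $g_2$ bounded in $C^2$. Odd velocity moments vanish, so $\langle v_k\,v\cdot\nabla g_1\rangle=0$ and $\langle v_k\partial_t\rho\rangle=0$. Therefore
$$
\langle v_k\,v\cdot\nabla(g/\varepsilon)\rangle=O(\varepsilon),\qquad \langle v_kg_2\rangle=O(\varepsilon). \tag{A.2}
$$

*Step 2: the numerical flux.* For smooth $\varphi$, write the flux computed from its cell averages as $\nu_k(\varphi_e+\Theta(\varphi))$, where $\varphi_e$ is the face average. The map $\Theta$ is linear.

For $\varphi$ bounded in $C^3$, the interface value has error $O(h^2)$. The two slopes equal $h\nabla\varphi+O(h^2)$ and $h\nabla\langle\varphi\rangle+O(h^2)$. Thus
$$
\Theta(\varphi)=-(1-a)(\varphi-\langle\varphi\rangle)-\frac\tau\varepsilon\,\big(c\,v\cdot\nabla\varphi+b\,v\cdot\nabla\langle\varphi\rangle\big)+O(h^2+\omega\varepsilon h).
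$$
Apply this to $\rho$ and to $g/\varepsilon$, and use (A.1):
$$
\Theta(\rho)=(1-a)\varepsilon g_1+O(\eta),\qquad \Theta(g)=-(1-a)g-c\tau\,v\cdot\nabla(g/\varepsilon)+O(\varepsilon\eta). \tag{A.3}
$$
The terms containing $g_1$ cancel, so $\Theta(f)=O(\eta)$.

*Step 3: the mass flux.* For data independent of $v$, formulas (3.2) and (3.3) give exactly
$$
\langle v_k\Theta(\rho)\rangle=\frac a4\langle|v_k|\rangle[\ell_k]-\lambda m_k\big(c\,\overline{D_k^0\rho}+b[\rho]\big),
$$
where the differences act on the cell averages of $\rho$. Here $[\ell_k]=O(h^3)$, and both first differences equal $h\partial_k\rho+O(h^3)$. Hence
$$
\langle v_k\Theta(\rho)\rangle=(1-a)\varepsilon\langle v_kg_1\rangle+O(ah^3+\varepsilon h^2).
$$
Combining this with (A.1)–(A.3) gives $\langle v_k\Theta(f)\rangle=O(\varepsilon\eta)$.

*Step 4: time integration and collisions.* The exact flux involves the average of $f_e$ over the time step. This average differs from the initial value by $O(\tau)$, and its $v_k$ moment differs by $O(\varepsilon\tau)$. The total flux error is therefore $O(\lambda\eta)$, with velocity average $O(\lambda\varepsilon\eta)$. Its divergence satisfies both bounds of the lemma.

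The remaining part of $\mathcal R^n$ is the quadrature error for $\sigma g/\varepsilon^2$. It has zero velocity average. By Step 1, it is at most $C(\tau/\varepsilon)(\tau+h^2)$. ∎

## References

[1] T. J. Barth and D. C. Jespersen, *The design and application of upwind schemes on unstructured meshes*, AIAA Paper 89-0366, 1989.

[2] T. Chen and K. Xu, *Stability of the first-order unified gas-kinetic scheme based on a linear kinetic model*, arXiv:2505.00434, 2025.

[3] N. Crouseilles, J. Mathiaud, and L. Mieussens, *Generalized UGK scheme in the diffusive limit*, arXiv:2507.03385, 2025.

[4] B. Després, *Quadratic stability of flux limiters*, ESAIM Math. Model. Numer. Anal.; preprint hal-03275998, 2021.

[5] Z. Guo, J. Li, and K. Xu, *On unified preserving properties of kinetic schemes*, arXiv:1909.04923, 2019.

[6] Z. Guo and K. Xu, *Multiscale kinetic methods for nonequilibrium flow and transport*, arXiv:2609.24183, 2026.

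[7] J. Jang, F. Li, J.-M. Qiu, and T. Xiong, *Analysis of asymptotic preserving DG-IMEX schemes for linear kinetic transport equations in a diffusive scaling*, SIAM J. Numer. Anal., 52 (2014).

[8] S. Jin, *Efficient asymptotic-preserving (AP) schemes for some multiscale kinetic equations*, SIAM J. Sci. Comput., 21 (1999).

[9] S. Konyagin, B. Popov, and O. Trifonov, *On convergence of minmod-type schemes*, SIAM J. Numer. Anal., 42 (2005).

[10] C. Liu and K. Xu, *A unified gas-kinetic scheme for micro flow simulation based on linearized kinetic equation*, arXiv:2005.12613, 2020.

[11] J.-G. Liu and L. Mieussens, *Analysis of an asymptotic preserving scheme for linear kinetic equations in the diffusion limit*, SIAM J. Numer. Anal., 48 (2010).

[12] L. Mieussens, *Discrete velocity model and implicit scheme for the BGK equation of rarefied gas dynamics*, Math. Models Methods Appl. Sci., 10 (2000).

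[13] L. Mieussens, *On the asymptotic preserving property of the unified gas kinetic scheme for the diffusion limit of linear kinetic models*, J. Comput. Phys., 253 (2013); arXiv:1301.2404.

[14] Z. Peng and F. Li, *Asymptotic preserving IMEX-DG-S schemes for linear kinetic transport equations based on Schur complement*, SIAM J. Sci. Comput., 43 (2021).

[15] W. Sun, S. Jiang, and K. Xu, *An asymptotic preserving unified gas kinetic scheme for gray radiative transfer equations*, J. Comput. Phys., 285 (2015).

[16] Z. Sun, *Fully discrete multi-entropy-stable compact Runge–Kutta discontinuous Galerkin methods for hyperbolic conservation laws*, arXiv preprint, October 2026.

[17] M. Torrilhon and K. Xu, *Stability and consistency of kinetic upwinding for advection–diffusion equations*, IMA J. Numer. Anal., 26 (2006).

[18] K. Xu and J.-C. Huang, *A unified gas-kinetic scheme for continuum and rarefied flows*, J. Comput. Phys., 229 (2010).
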